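# Beating Factor Two for MAP Inference on Determinantal Point Processes and for Sums of Log-Determinants and Gross Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unconstrained MAP inference on a determinantal point process (DPP) asks for a set $S$ maximizing $\log\det A_S$. The best known guarantee is the factor $2$ of the double greedy algorithm. It uses only submodularity, and it is optimal for general nonnegative submodular functions. We show that it is not optimal for determinants. We first give a $\frac95$-approximation whenever $\det A\ge1$, and extend it to strongly Rayleigh measures. We then prove that, for an absolute constant $\varepsilon_0>0$, one value-oracle algorithm is a $(2-\varepsilon_0)$-approximation for every nonnegative sum of log-determinants and gross substitutes functions. The terms may be arbitrarily many and may take negative values. This class contains products of DPPs, Gaussian mutual information, directed and hypergraph cuts, and coverage, facility location and matroid rank sums minus costs. Finally, we answer a question of Ohsaka: log-determinant maximization is APX-complete when $\det A\ge1$, and NP-hard to approximate within $n^{1-\varepsilon}$ in general.

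## 1 Introduction

A positive semi-definite $n\times n$ matrix $A$ defines a *determinantal point process*, in which a set $S\subseteq[n]$ has probability proportional to the principal minor $\det A_S$. DPPs are a standard model of diverse selection (Kulesza and Taskar, 2012), and *MAP inference* is the task of finding the most probable set. Ohsaka (2022) proved that the determinant itself is exponentially inapproximable. Constant-factor guarantees must therefore concern its logarithm.

**Log-Determinant Maximization.** For positive definite $A$, the function $f(S)=\log\det A_S$ is submodular. Double greedy (Buchbinder et al., 2015) returns a set of expected value at least $\frac12\max f+\frac14(f(\emptyset)+f([n]))$, which is a $2$-approximation if $\det A\ge1$. For general nonnegative submodular functions, no smaller factor is possible with polynomially many value queries (Feige et al., 2011). The same holds for succinctly represented functions unless NP = RP (Dobzinski and Vondrák, 2012). To our knowledge, no better factor was known for determinants.

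**Sums of Log-Determinants.** Many objectives add several terms. Examples are the log-density of a product of DPPs (Ohsaka and Matsuoka, 2020), the mutual information used in sensor placement (Krause et al., 2008), and a diversity term combined with coverage and costs. Here too the best known factor is $2$.

**The Role of Nonnegativity.** Ohsaka (2022) proved NP-hardness within $\frac54$ and asked whether the problem is APX-complete. The no-instances of that reduction have $\det A<1$, so the $2$-approximation does not apply to them.

This leaves three questions.

> **Q1.** *Can the factor $2$ be beaten for MAP inference on a DPP?*
>
> **Q2.** *Can it be beaten for arbitrary sums of log-determinants and other common submodular terms?*
>
> **Q3.** *Is log-determinant maximization APX-complete?*

**Table 1.** Approximation factors for unconstrained maximization.

| objective | previously known | this paper |
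|---|---|---|
| nonnegative submodular | $2$, optimal | |
| $\log\det A_S$ with $\det A\ge1$ | $2$ | $\frac95$, and APX-hard |
| nonnegative sums of log-determinants and gross substitutes | $2$ | $2-\varepsilon_0$ |
| $\log\det A_S$, arbitrary $A$ | hard within $\frac54$ | hard within $n^{1-\varepsilon}$ |

### 1.1 Our Contributions

**(Section 2) A $\frac95$-Approximation for a DPP.**

> **Theorem 2.1** (informal). *Log-determinant maximization with $\det A\ge1$ has a randomized $\frac95$-approximation. The same guarantee holds for strongly Rayleigh measures.*

The algorithm solves one semidefinite program built from the first two moments of the DPP. The analysis controls all higher-order terms through the complex roots of a univariate polynomial.

**(Section 3) Beyond Factor Two for Sums.**

> **Theorem 3.1** (informal). *There is an absolute constant $\varepsilon_0>0$ such that every nonnegative sum of log-determinants and gross substitutes functions can be maximized within a factor of $2-\varepsilon_0$, using only value queries to the sum.*

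This is the model in which the lower bound of Feige et al. (2011) holds. Their hard function hides a bipartition: the Hessian of its multilinear extension is bipartite away from the diagonal of the cube, but uninformative on it. We show that double greedy is tight only if such a bipartition exists. We then show that functions in our class cannot hide it, so a Max-Cut algorithm finds one. The constant $\varepsilon_0$ comes from a compactness argument, and we do not compute it.

**(Section 4) Inapproximability.**

> **Theorems 4.1 and 4.2** (informal). *Log-determinant maximization is NP-hard to approximate within $n^{1-\varepsilon}$. It is APX-complete when $\det A\ge1$.*

In particular, the membership in APX stated by Ohsaka (2022) requires a nonnegativity assumption.

### 1.2 Related Work

**MAP Inference on DPPs.** Gillenwater et al. (2012) introduced the softmax extension, which we use in Section 2, and obtained a factor of $4$. Niazadeh et al. (2020) obtained the factor $2$ for continuous submodular functions, including this extension, and proved it optimal for that class. Our Lemma 3.2 is a stability version of the analysis of Buchbinder et al. (2015).

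**Explicit Submodular Functions.** Factors below $2$ are known for particular families, such as cuts and directed cuts (Goemans and Williamson, 1995). Du (2026) treats low-degree polynomials and hypergraph splitting functions under constraints. Austrin (2010) gives Unique Games hardness for sums of local submodular functions. We know of no earlier factor below $2$ for matroid rank sums minus costs or for Gaussian mutual information.

**Semidefinite Rounding.** Rounding that preserves the bias of every variable was used by Raghavendra and Tan (2012); see also Austrin et al. (2016). Our version reweights a Gaussian vector, a device that Degorre et al. (2005) used to simulate quantum correlations. It can be analyzed in closed form.

### 1.3 Notations and Definitions

Logarithms are natural, and $\det A_\emptyset=1$. For $f:2^{[n]}\to\mathbb R$ and distinct $i,j\notin R$, write
$$f(i\mid R)=f(R+i)-f(R),\qquad w_{ij}(R)=f(i\mid R)-f(i\mid R+j).$$
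Then $w_{ij}=w_{ji}$, and $f$ is *submodular* if $w_{ij}(R)\ge0$ always. It is a *gross substitutes* function if, in addition,
$$w_{jk}(R)\ge\min\{w_{ij}(R),w_{ik}(R)\}\quad\text{for all distinct }i,j,k\notin R.\tag{1}$$
This is the local characterization of Reijnierse et al. (2002). We do not require monotonicity.

A function $\mu:2^{[n]}\to\mathbb R_{\ge0}$ is *strongly Rayleigh* if its generating polynomial $\sum_S\mu(S)\prod_{i\in S}z_i$ is nonzero whenever all $z_i$ have positive imaginary part. DPPs are strongly Rayleigh, and the coordinates of a strongly Rayleigh measure are pairwise negatively correlated (Borcea et al., 2009).

A randomized algorithm is a *$\rho$-approximation* if its output $S$ satisfies $\mathbb E f(S)\ge(\max f)/\rho$.

## 2 A $\frac95$-Approximation for Log-Determinant Maximization

Given a positive semi-definite $A\in\mathbb Q^{n\times n}$, the problem LogDetMax asks for a set maximizing $\log\det A_S$.

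**Theorem 2.1.** *Let $\mu(S)=\det A_S$ for a given positive definite $A\in\mathbb Q^{n\times n}$. More generally, let $\mu$ be rational-valued and strongly Rayleigh with $\mu(\emptyset),\mu([n])>0$, given by an oracle for its generating polynomial. Put $f=\log\mu$. A randomized algorithm, running in time polynomial in $n$ and the bit length of the data, returns $S$ with*
$$\mathbb E f(S)\ge\tfrac59\max f+\tfrac29\bigl(f(\emptyset)+f([n])\bigr).$$
*In particular, LogDetMax has a $\frac95$-approximation when $\det A\ge1$.*

**Outline of the Remainder of Section 2.** Section 2.1 introduces the softmax extension and its roots. Section 2.2 states the Main Lemma and derives the theorem. Section 2.3 proves the Main Lemma.

### 2.1 The Softmax Extension and Its Roots

For $y\in[-1,1]^n$, define
$$p(y)=\sum_S\mu(S)\prod_{i\in S}\frac{1+y_i}2\prod_{i\notin S}\frac{1-y_i}2,\qquad G(y)=\log\frac{p(y)}{p(0)}.$$
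At a sign vector, $p$ equals $\mu$ of the corresponding set. The polynomial $p$ can be evaluated from the generating polynomial, using interpolation when some $y_i=1$.

Let $h=\nabla G(0)$ and $W=-\nabla^2G(0)$. If $X\in\{\pm1\}^n$ is drawn with probability proportional to $\mu$, then $p(y)/p(0)=\mathbb E\prod_i(1+y_iX_i)$. Hence $W_{ii}=h_i^2$ and $W_{ij}=-\operatorname{Cov}(X_i,X_j)$ for $i\ne j$. All entries of $W$ are therefore nonnegative.

**Lemma 2.2.** *There are $q_1,\dots,q_n\in(-1,1)$ with $p(t\mathbf 1)/p(0)=\prod_j(1+tq_j)$. For every $\sigma\in\{\pm1\}^n$, there are complex $\zeta_1,\dots,\zeta_n$ of modulus less than $1$ with*
$$\frac{p(t\sigma)}{p(0)}=\prod_j(1+t\zeta_j),\qquad\sum_j|\zeta_j|^k\le\sum_j|q_j|^k\quad\text{for all }k\ge1.$$

*Proof.* For a DPP, $p(y)=p(0)\det(I+\operatorname{diag}(y)Q)$ with $Q=(A-I)(A+I)^{-1}$. Let the $q_j$ be the eigenvalues of $Q$, and the $\zeta_j$ those of $\operatorname{diag}(\sigma)Q$. The latter matrix has singular values $|q_j|$, so the claim is Weyl's (1949) inequality between eigenvalues and singular values. Appendix A reduces the strongly Rayleigh case to this one. ∎

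Taking logarithms and comparing Taylor coefficients gives
$$\sum_j\zeta_j=\langle h,\sigma\rangle,\qquad\sum_j\zeta_j^2=\sigma^\top W\sigma,\qquad\sum_jq_j^2=\sum_{i,j}W_{ij}.\tag{2}$$
We also have $G(\mathbf 1)+G(-\mathbf 1)=\sum_j\log(1-q_j^2)$.

### 2.2 Main Lemma and Proof of Theorem 2.1

**Lemma 2.3 (Main Lemma).** *A randomized polynomial-time algorithm finds $y\in[-1,1]^n$ such that, for every $\sigma^*\in\{\pm1\}^n$,*
$$\mathbb E\,G(y)\ge\tfrac59G(\sigma^*)+\tfrac29\sum_j\log(1-q_j^2).$$

*Proof of Theorem 2.1.* Since $p$ is affine in each coordinate, we can move the coordinates of $y$ to $\pm1$, one at a time, without decreasing $p$. The resulting set has $f(S)\ge\log p(0)+G(y)$. Apply the Main Lemma with an optimal $\sigma^*$ and add $\log p(0)$ to both sides. The claim follows because $\frac59+\frac29+\frac29=1$. ∎

### 2.3 Proof of the Main Lemma

Let $\alpha=\frac59$ and $\psi(r)=\sum_{k\ge3}r^k/k$. We first compare $G$ with two quadratic functions.

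**Lemma 2.4.** *Every $\sigma\in\{\pm1\}^n$ satisfies*
$$G(\sigma)\le\langle h,\sigma\rangle-\tfrac14\sigma^\top W\sigma+\tfrac14\sum_j(q_j^2+q_j^4),\tag{3}$$
$$G(\alpha\sigma)\ge\alpha\langle h,\sigma\rangle-\tfrac{\alpha^2}2\sigma^\top W\sigma-\sum_j\psi(\alpha|q_j|).\tag{4}$$

*Proof.* For $|z|<1$, the power series gives $\log|1+z|\ge\operatorname{Re}(z-z^2/2)-\psi(|z|)$. Summing over $z=\alpha\zeta_j$ and using Lemma 2.2 and (2) proves (4).

In the same way, (3) follows from
$$\log|1+\zeta|\le\operatorname{Re}(\zeta-\zeta^2/4)+\tfrac14(r^2+r^4),\qquad r=|\zeta|<1.$$
With $x=\operatorname{Re}\zeta$ and $s=2x+r^2$, this reads $s-\log(1+s)\ge x^2-r^4/2$. There are three cases.

- If $s\le0$, the left side is at least $s^2/2$, and $x^2=(s-r^2)^2/4\le(s^2+r^4)/2$.
- If $s>0$ and $x\le0$, then $x^2\le r^4/4$, so the right side is nonpositive.
- If $x>0$, then $s\ge2x+x^2$. The left side is thus at least $2x+x^2-2\log(1+x)\ge x^2$. ∎

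**Our Algorithm.** For unit vectors $v_0,\dots,v_n$, write $m_i=\langle v_0,v_i\rangle$ and $\rho_{ij}=\langle v_i,v_j\rangle$.

1. Maximize $\langle h,m\rangle-\frac14\sum_{i,j}W_{ij}\rho_{ij}$ subject to $|m_i+m_j|\le1+\rho_{ij}$ for all $i,j$.
2. Draw $\xi$ with density $\sqrt{\pi/2}\,|\langle\xi,v_0\rangle|$ with respect to the standard Gaussian measure.
3. Set $\sigma_i=\operatorname{sgn}(\langle\xi,v_0\rangle\langle\xi,v_i\rangle)$ and return $y=\alpha\sigma$.

Step 1 is a semidefinite program. The next two lemmas are proved in Appendix A.

**Lemma 2.5.** *We have $\mathbb E\sigma_i=m_i$ and $\mathbb E\sigma_i\sigma_j\le\frac9{10}\rho_{ij}+\frac15$ for all $i,j$.*

**Lemma 2.6.** *For $0\le r<1$,*
$$\tfrac5{36}(r^2+r^4)+\tfrac5{162}r^2+\psi(\alpha r)\le-\tfrac29\log(1-r^2)-10^{-3}r^2.$$

*Proof of the Main Lemma.* Let $V$ be the value of the program. The vectors $v_i=\sigma_i^*v_0$ are feasible, so (3) gives
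$$V\ge G(\sigma^*)-\tfrac14\sum_j(q_j^2+q_j^4).$$
Note that $\frac{\alpha^2}2\cdot\frac9{10}=\frac\alpha4$ and $\frac{\alpha^2}2\cdot\frac15=\frac5{162}$. Since $W$ is entrywise nonnegative, (4), (2) and Lemma 2.5 give
$$\mathbb E\,G(\alpha\sigma)\ge\alpha V-\sum_j\Bigl(\tfrac5{162}q_j^2+\psi(\alpha|q_j|)\Bigr).$$
By Lemma 2.6, the claimed inequality holds with a surplus of $10^{-3}\sum_{i,j}W_{ij}$. This surplus absorbs the errors from solving the program and sampling $\xi$ with polynomially many bits. If it is zero, then $G$ vanishes at every sign vector and the claim is trivial. ∎

## 3 Beyond Factor Two for Sums

Let $\mathcal F$ consist of the nonnegative linear combinations of gross substitutes functions and of functions $S\mapsto\log\det A_S$ with $A$ positive definite.

**Theorem 3.1.** *There are an absolute constant $\varepsilon_0>0$ and a randomized polynomial-time algorithm that, given a value oracle for a nonnegative $f\in\mathcal F$, is a $(2-\varepsilon_0)$-approximation for $\max_Sf(S)$.*

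Condition (1) holds for modular functions of either sign, matroid rank functions, concave functions of $|S\cap e|$, and $\max_{i\in S}c_i$ with $c\ge0$. Sums of these give directed and hypergraph cuts, coverage and facility location. For a Gaussian vector with covariance $A$, twice the mutual information between $S$ and its complement is $\log\det A_S+\log\det(A^{-1})_S$. It therefore lies in $\mathcal F$.

Let $F(z)$ be the expected value of $f$ on a set containing each $i$ independently with probability $z_i$. For $T\subseteq[n]$, define
$$\Phi_T(x,y)=F(x\mathbf 1_T+y\mathbf 1_{[n]\setminus T}),\qquad D(t)=F(t\mathbf 1),$$
$$c_T=-\partial_x\partial_y\Phi_T,\qquad u_T=-\tfrac12(\partial_x^2+\partial_y^2)\Phi_T.$$
Give the pair $\{i,j\}$ the weight $-\partial_i\partial_jF\ge0$. Then $c_T$ is the weight of the pairs cut by $T$, and $u_T$ is the weight of the uncut pairs. In particular, $\Phi_T$ is concave in each variable, $D$ is concave, and
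$$c_T(t,t)+u_T(t,t)=-\tfrac12D''(t).\tag{5}$$

**Our Algorithm.** Let $\delta=10^{-7}$ and $J=[t_1,t_2]=[\frac12-\delta,\frac12+\delta]$.

1. Run double greedy in a uniformly random order (recalled in Section 3.1).
2. Let $\omega_{ij}$ be the average of $-\partial_i\partial_jF(t\mathbf 1)$ over $t\in J$. Estimate each $\omega_{ij}$ from $n^6$ samples of $w_{ij}(R)$. Run the Goemans–Williamson algorithm on the estimated graph to obtain a cut $T$.
3. Sample a set that contains elements of $T$ with probability $t_2$ and other elements with probability $t_1$. Sample another with $t_1$ and $t_2$ exchanged.
4. Return the best of the three sets from Steps 1 and 3.

The analysis uses two lemmas. The first describes the instances on which double greedy is tight, and holds for all submodular functions.

**Lemma 3.2.** *Consider a sequence of nonnegative submodular functions, each with maximum $f(O)=1$. Suppose random-order double greedy has expected value at most $\frac12+o(1)$. Then, along a subsequence,*
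$$\Phi_O(x,y)\to x+y-2xy$$
*locally uniformly on $\{0<y\le x<1\}$.*

The second says that the cut weight of a nearly bipartite Hessian persists when elements are added. It is the only place where we use $f\in\mathcal F$.

**Lemma 3.3.** *Let $f\in\mathcal F$, $T\subseteq[n]$, $\gamma\in(0,1]$ and $K=17600$. If $0\le x\le x'\le\frac34$ and $0\le y\le y'\le\frac34$, then*
$$c_T(x',y')\ge(1-\gamma)c_T(x,y)-\frac K\gamma\Bigl[u_T(x,y)+D'(\min\{x,y\})-D'(\max\{x',y'\})\Bigr].$$

*Proof of Theorem 3.1.* It suffices to find $n_0$ and $\varepsilon>0$ such that the expected value is at least $(\frac12+\varepsilon)\max f$ whenever $n\ge n_0$. Smaller instances are solved by enumeration.

Suppose no such constants exist. Then there is a sequence of instances with $n\to\infty$, $\max f=f(O)=1$, and expected output at most $\frac12+o(1)$. Pass to the subsequence given by Lemma 3.2. Then $D(t)\to2t(1-t)$, and concavity gives $D'(t)\to2-4t$ on $(0,1)$. By (5), the total weight of $\omega$ tends to $2$.

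*The optimum cuts almost all of $\omega$.* On the open triangle $0<y<x<1$, the functions $c_O$ and $u_O$ converge to $2$ and $0$ in the sense of distributions. They are nonnegative, so their averages over any closed parallelogram inside the triangle converge to the same limits.

Fix $\gamma\in(0,1]$ and $\eta\in(0,\frac1{10})$. Apply Lemma 3.3 from $(t,t-s)$ to $(t,t)$, and average over $t\in J$ and $s\in[\eta,2\eta]$. This gives
$$\liminf\frac1{2\delta}\int_Jc_O(t,t)\,dt\ge2(1-\gamma)-\frac{8K\eta}\gamma.$$
Let $\eta\to0$ and then $\gamma\to0$. We conclude that $O$ leaves only $o(1)$ of the weight of $\omega$ uncut.

*The algorithm finds such a cut.* Since $0\le w_{ij}(R)\le2$, the total estimation error in Step 2 has expectation at most $1/n$. If some cut leaves a fraction $\theta$ of a graph's weight uncut, the algorithm of Goemans and Williamson (1995) leaves an expected fraction $O(\sqrt\theta)$ uncut, up to a solver error that we take to be $1/n$. Hence
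$$\mathbb E\int_Ju_T(t,t)\,dt=o(1).\tag{6}$$

*Such a cut beats one half.* For $(x,y)\in J^2$, apply Lemma 3.3 with $\gamma=\frac18$ from $(t,t)$ to $(x,y)$, where $t=\min\{x,y\}$. We integrate over $J^2$, using (5), (6) and the two limits
$$\iint_{J^2}-\tfrac12D''(\min\{x,y\})\,dx\,dy=2\delta D'(t_1)+D(t_1)-D(t_2)\to8\delta^2,$$
$$D'(t_1)-D'(t_2)\to8\delta.$$
The result is
$$\mathbb E\iint_{J^2}c_T\ge4\delta^2\bigl(\tfrac74-64K\delta\bigr)-o(1)\ge6\delta^2-o(1).$$
By the definition of $c_T$,
$$\Phi_T(t_2,t_1)+\Phi_T(t_1,t_2)=D(t_1)+D(t_2)+\iint_{J^2}c_T.$$
Since $D(t_1)+D(t_2)\to1-4\delta^2$, the two sets of Step 3 have average expected value at least $\frac12+\delta^2-o(1)$. This is a contradiction. ∎

### 3.1 Proof of Lemma 3.2

Give each element an independent uniform time in $[0,1]$, and process the elements in that order. Double greedy maintains $X\subseteq Y$, starting from $\emptyset$ and $[n]$. For an undecided element $i\in Y\setminus X$, put
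$$a_i=\max\{0,f(i\mid X)\},\qquad b_i=\max\{0,-f(i\mid Y-i)\}.$$
When its time comes, $i$ joins $X$ with probability $\pi_i=a_i/(a_i+b_i)$, and otherwise leaves $Y$. If $a_i=b_i=0$, we take $\pi_i=\frac12$ and read the quotients below as zero.

Let $X_\tau,Y_\tau$ be the sets at time $\tau$. Define
$$O_\tau=(O\cup X_\tau)\cap Y_\tau,\qquad B_\tau=\tfrac12\bigl(f(X_\tau)+f(Y_\tau)\bigr),\qquad\beta(\tau)=\mathbb EB_\tau.$$

**The decisions are nearly balanced.** By submodularity, the marginal value of $i$ on any set between $X$ and $Y-i$ lies in $[-b_i,a_i]$. So processing $i$ lowers $f(O_\tau)$ by at most $a_ib_i/(a_i+b_i)$ in expectation. It raises $B_\tau$ in expectation by
$$g_i=\frac{a_i^2+b_i^2}{2(a_i+b_i)}\ge\frac{a_i+b_i}4.$$
Thus $\mathbb E[f(O_\tau)+B_\tau]$ increases by at least $\frac{(a_i-b_i)^2}{2(a_i+b_i)}$. This quantity starts at $1$ or more. It ends at twice the expected output, which is at most $1+o(1)$. Therefore, for all $\tau$,
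$$1\le\mathbb Ef(O_\tau)+\beta(\tau)\le1+o(1).\tag{7}$$
Evaluating each $a_i,b_i$ at the time $i$ is processed, we also have
$$\mathbb E\sum_i\frac{(a_i-b_i)^2}{a_i+b_i}=o(1),\qquad\mathbb E\sum_i(a_i+b_i)\le4\,\mathbb E\sum_ig_i\le4.$$
The Cauchy–Schwarz inequality now yields
$$\mathbb E\sum_i|a_i-b_i|=o(1).\tag{8}$$

**The decisions can be replaced by fair coins.** Fix $\tau$ and a set $Z$, and consider $X_\tau\cup(Z\cap Y_\tau)$. Replace the decisions made before time $\tau$ by fair coins, one at a time, starting from the last. Replacing the decision for $i$ changes the expected value of this set by at most the expectation of
$$|\pi_i-\tfrac12|\max\{a_i,b_i\}\le\tfrac12|a_i-b_i|.$$
After all replacements, the expected value is $\Phi_Z(1-t,t)$ with $t=\tau/2$. Taking $Z=\emptyset$, $[n]$ and $O$, and using (8), we get
$$\beta(\tau)=\tfrac12\bigl(D(t)+D(1-t)\bigr)+o(1),\qquad\mathbb Ef(O_\tau)=\Phi_O(1-t,t)+o(1).\tag{9}$$

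**A differential inequality.** At time $\tau$, each undecided element is processed at rate $1/(1-\tau)$. With sums over the undecided elements, we thus have
$$\beta'(\tau)=\frac{\mathbb E\sum_ig_i}{1-\tau}.$$
Put $\iota(\tau)=\mathbb E\sum_i|a_i-b_i|/(1-\tau)$. Then $\int_0^1\iota=o(1)$ by (8).

Comparing $O_\tau$ with $X_\tau$ and with $Y_\tau$, submodularity gives
$$f(O_\tau)-B_\tau\le\tfrac12\sum_i\max\{a_i,b_i\}\le\sum_i\bigl(g_i+\tfrac14|a_i-b_i|\bigr).$$
By (7), the function $z=1-2\beta$ therefore satisfies $z\le(1-\tau)(\beta'+\iota/4)$. Equivalently,
$$\Bigl(\frac z{(1-\tau)^2}\Bigr)'\le\frac\iota{2(1-\tau)^2}.$$
As $z(0)\le1$, integration gives $z(\tau)\le(1-\tau)^2+o(1)$. That is,
$$\beta(\tau)\ge2t(1-t)-o(1).\tag{10}$$

**Passing to the limit.** The functions $\Phi_O$ take values in $[0,1]$ and are concave in each variable. They are therefore uniformly Lipschitz on compact subsets of $(0,1)^2$, and a subsequence converges locally uniformly. Write the limit as $x+y-2xy+e(x,y)$. The function $e$ is concave in each variable. By (7), (9) and (10), for $0<t<\frac12$,
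$$e(1-t,t)\le0,\qquad e(t,t)+e(1-t,1-t)\ge0.\tag{11}$$

Concavity and nonnegativity give $\Phi_O(1,y)\ge1-y$ and $\Phi_O(x,0)\ge x$. Hence $e$ remains concave in each variable if we extend it by zero on the sides $x=1$ and $y=0$.

The point $(1-t,t)$ is interior to the horizontal segment from $(t,t)$ to $(1,t)$. It is also interior to the vertical segment from $(1-t,0)$ to $(1-t,1-t)$. The first inequality in (11) therefore forces $e(t,t)\le0$ and $e(1-t,1-t)\le0$. By the second, both values are zero.

On each segment, $e$ is now concave, zero at the ends, and nonpositive at an interior point. So it vanishes on the segment. These segments cover $\{0<y\le x<1\}$ except for $(\frac12,\frac12)$, where continuity applies. ∎

### 3.2 Proof of Lemma 3.3

Fix $T$ and sets $R\subseteq R'$, and let $N=[n]\setminus R'$. For $U\in\{R,R'\}$, let $\operatorname{cut}(U)$ be the sum of $w_{ij}(U)$ over the pairs in $N$ that are cut by $T$. Let $\operatorname{uncut}(U)$ be the sum over the other pairs in $N$. Put
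$$d_i=f(i\mid R)-f(i\mid R')\ge0,\qquad d=\sum_{i\in N}d_i.$$

**Claim 3.4.** *For $f\in\mathcal F$ and $\gamma\in(0,1]$,*
$$\operatorname{cut}(R')\ge(1-\gamma)\operatorname{cut}(R)-\frac{1100}\gamma\bigl(\operatorname{uncut}(R)+d\bigr).$$

*Proof.* The inequality is linear in $f$, so it suffices to treat a single term. Write $w_{ij}=w_{ij}(R)$. The *loss* of a pair is $w_{ij}-w_{ij}(R')$.

For a gross substitutes term, call every pair *heavy*. For a log-determinant, call a pair heavy if $w_{ij}\ge\log16$, and *light* otherwise. In both cases,
$$w_{jk}\ge\tfrac12\min\{w_{ij},w_{ik}\}\quad\text{whenever }ij\text{ and }ik\text{ are heavy}.\tag{12}$$
For gross substitutes, this follows from (1).

For a log-determinant, take a Gaussian vector with covariance $A$. Then $f(i\mid R)$ is the logarithm of the variance of coordinate $i$ given the coordinates in $R$. Let $C$ be the correlation matrix of the coordinates in $N$ given those in $R$. We have $w_{ij}=-\log(1-C_{ij}^2)$, so $e^{-w_{ij}/2}$ is the sine of an angle between two lines. These sines obey the triangle inequality. Hence $w_{jk}\ge\min\{w_{ij},w_{ik}\}-\log4$, which implies (12).

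*Heavy cut pairs.* Let $M$ consist of the heavy cut pairs that weigh strictly more than every other cut pair sharing an endpoint. Then $M$ is a matching. By submodularity,
$$w_{ij}(R')=f(i\mid R')-f(i\mid R'+j)\ge w_{ij}-d_i.$$
The pairs of $M$ therefore lose at most $d$ in total.

We bound the loss of the other heavy cut pairs by their whole weight. For $\lambda\ge0$, let $H_\lambda$ be the bipartite graph of heavy cut pairs of weight greater than $\lambda$. Every edge of $H_\lambda$ outside $M$ meets another edge of $H_\lambda$. Charge it to an endpoint $v$ of smaller degree, breaking ties arbitrarily. Its other endpoint $v'$ has $\deg v'\ge\max\{\deg v,2\}$.

By (12), $v$ belongs to at least $\deg v'-1\ge\frac12\deg v$ uncut pairs of weight greater than $\lambda/2$. At most $\deg v$ edges are charged to $v$. Summing over $v$, the number of edges of $H_\lambda$ outside $M$ is at most four times the number of uncut pairs of weight greater than $\lambda/2$. Integrating over $\lambda$ bounds their total weight by $8\operatorname{uncut}(R)$.

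*Light cut pairs.* These occur only for log-determinants. Scale the coordinates so that their covariance given $R$ is $C$. Their covariance given $R'$ is then $C-\Delta$, where $0\preceq\Delta\preceq C$ and $\Delta_{ii}=1-e^{-d_i}\le d_i$.

Obtain $C_0$ from $C$ by zeroing the entries of cut pairs. The matrix $2C_0-C$ is a conjugate of $C$ by a diagonal sign matrix, so $C\preceq2C_0$. Therefore
$$\|\Delta\|_F^2\le\operatorname{tr}(\Delta C)\le2\operatorname{tr}\Delta+2\operatorname{tr}\bigl(\Delta(C_0-I)\bigr)\le2d+\tfrac12\|\Delta\|_F^2+2\|C_0-I\|_F^2.$$
Since $C_{ij}^2\le w_{ij}$, this gives
$$\|\Delta\|_F^2\le4d+8\operatorname{uncut}(R).\tag{13}$$

The correlation of $i$ and $j$ given $R'$ has absolute value at least $|C_{ij}|-|\Delta_{ij}|$. The increasing convex function $r\mapsto-\log(1-r^2)$ on $[0,1)$ has derivative at most $32r$ when $r^2\le\frac{15}{16}$. A light pair therefore loses at most
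$$32|C_{ij}||\Delta_{ij}|\le\gamma w_{ij}+\frac{256}\gamma\Delta_{ij}^2.$$
By (13), the light cut pairs lose at most $\gamma\operatorname{cut}(R)+\frac1\gamma\bigl(512d+1024\operatorname{uncut}(R)\bigr)$ in total. Adding the bounds for heavy pairs proves the claim. ∎

*Proof of Lemma 3.3.* Sample $R\subseteq R'$ independently for each element, with marginals $(x,y)$ and $(x',y')$ on $T$ and its complement. Let $\kappa=(1-x')(1-y')\ge\frac1{16}$. This is the probability that a given cut pair lies in $N$. Hence
$$\mathbb E\operatorname{cut}(R)=\kappa\,c_T(x,y),\qquad\mathbb E\operatorname{cut}(R')=\kappa\,c_T(x',y'),\qquad\mathbb E\operatorname{uncut}(R)\le u_T(x,y).$$
Every $\partial_iF$ is nonincreasing in every coordinate, so
$$\mathbb Ed\le D'(\min\{x,y\})-D'(\max\{x',y'\}).$$
Take expectations in Claim 3.4 and divide by $\kappa$. ∎

## 4 Inapproximability of Log-Determinant Maximization

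**Theorem 4.1.** *For every $\varepsilon>0$, it is NP-hard to approximate LogDetMax within $n^{1-\varepsilon}$.*

This is nearly tight. By Hadamard's inequality, the best set of size at most one is an $n$-approximation.

**Theorem 4.2.** *A $\rho$-approximation for LogDetMax on matrices whose principal minors are all at least $1$ yields a $(\rho+o(1))$-approximation for Max-Cut.*

Together with double greedy, this shows that the problem with $\det A\ge1$ is APX-complete under PTAS reductions. It is NP-hard within $\frac{17}{16}-\varepsilon$ (Håstad, 2001). The optimal hardness of Max-Cut raises this to $1.138$; see Khot et al. (2007) under the Unique Games Conjecture, and OpenAI (2026) for an unconditional version.

Both reductions start from a graph on $n\ge2$ vertices with edge set $E$ and adjacency matrix $B$. Let $e(S)$ count the edges inside $S$, and let $\eta=n^{-4}$. The eigenvalues of $B_S$ have absolute value at most $n$, sum $0$, and sum of squares $2e(S)$. Since $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le\frac12$,
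$$\bigl|\log\det(I+\eta B_S)+\eta^2e(S)\bigr|\le2\eta n\cdot\eta^2e(S).\tag{14}$$

*Proof of Theorem 4.1.* Let $A=(1+\eta^2/2)(I+\eta B)$ and $\theta=\log(1+\eta^2/2)$. By (14),
$$\log\det A_S\le\theta\bigl(|S|-e(S)\bigr),$$
with equality for independent sets. Deleting one endpoint of each edge in $S$ leaves an independent set of size at least $|S|-e(S)$. Thus any approximation for LogDetMax gives the same approximation for maximum independent set. That problem is NP-hard within $n^{1-\varepsilon}$ (Zuckerman, 2007). ∎

*Proof of Theorem 4.2.* Let $A=\Lambda(I+\eta B)\Lambda$, where $\Lambda$ is diagonal with $\Lambda_{ii}=1+\frac{\eta^2}4(1+3\eta n)\deg i$. Then
$$(1+2\eta n)\deg i\le\frac4{\eta^2}\log\Lambda_{ii}\le(1+3\eta n)\deg i.$$
Let $\partial S$ be the set of edges leaving $S$. Using (14) and $\sum_{i\in S}\deg i=2e(S)+|\partial S|$, we obtain
$$|\partial S|\le\frac2{\eta^2}\log\det A_S\le|\partial S|+10\eta n|E|.$$
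The left inequality shows that all principal minors are at least $1$. The maximum cut has at least $|E|/2$ edges, so the additive error is an $O(n^{-3})$ fraction of it. ∎

## 5 Concluding Remarks and Open Questions

The factor $2$ for unconstrained submodular maximization can be beaten for DPPs and for a broad class of sums containing them. We have not determined the optimal factors, and three questions remain.

- **The optimal factor for a DPP.** What is the threshold when $\det A\ge1$? Our upper bound is $\frac95$, while our lower bound is only that of Max-Cut.
- **Larger classes of sums.** The proof of Theorem 3.1 applies to every nonnegative submodular function satisfying Claim 3.4 with some fixed constant, after adjusting $\delta$. Does this include logarithms of strongly Rayleigh measures, or entropies of discrete random variables? How large can $\varepsilon_0$ be?
- **Constraints.** Can the oracle lower bounds for non-monotone maximization under cardinality or matroid constraints also be overcome on $\mathcal F$?

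## A Missing Proofs in Section 2

*Proof of Lemma 2.2 for strongly Rayleigh measures.* We use the Lax conjecture, proved by Helton and Vinnikov (2007) and Lewis et al. (2005). Let $P$ be a real homogeneous polynomial of degree $n$ in three variables with $P(e)\ne0$. Suppose $\tau\mapsto P(v+\tau e)$ is real-rooted for every real $v$. Then $P(v)=P(e)\det L(v)$, where $L$ is a linear map to real symmetric $n\times n$ matrices and $L(e)=I$.

Let $T=\{i:\sigma_i=1\}$ and
$$P(s,t,u)=\sum_S\mu(S)\,s^{|S\cap T|}t^{|S\setminus T|}u^{n-|S|}.$$
The hypothesis holds for $e=(1,1,0)$. For $u\ne0$, real-rootedness follows from the strongly Rayleigh property. For $u=0$, it follows from
$$P(s,t,0)=\mu([n])s^{|T|}t^{n-|T|}.$$
Thus $P=\mu([n])\det(sB_1+t(I-B_1)+uB_0)$ for symmetric matrices $B_0$ and $B_1$.

Setting $u=0$ shows that $B_1$ is a projection of rank $|T|$. After an orthogonal change of basis, $B_1=\operatorname{diag}(\mathbf 1_T)$. The polynomial $P(1,1,u)$ has degree $n$ and nonnegative coefficients, so $B_0$ is positive definite. With $A'=B_0^{-1}$,
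$$P(s,t,1)=\mu(\emptyset)\det\bigl(I+(sB_1+t(I-B_1))A'\bigr).$$
Hence $\mu/\mu(\emptyset)$ and the DPP of $A'$ give the same total weight to each value of $(|S\cap T|,|S\setminus T|)$. The polynomials $p(t\sigma)/p(0)$ and $p(t\mathbf 1)/p(0)$ depend only on these totals, so the DPP case applies. The multiset $\{q_j\}$ is determined by $p(t\mathbf 1)$ and does not depend on $\sigma$. ∎

*Proof of Lemma 2.5.* Below, $\xi$ is a standard Gaussian vector and $\xi_0=\langle\xi,v_0\rangle$. We write $\varphi$ for the standard normal density. First,
$$\mathbb E\sigma_i=\sqrt{\pi/2}\;\mathbb E\bigl[\xi_0\operatorname{sgn}\langle\xi,v_i\rangle\bigr]=m_i.$$

Let $t=(1+\rho_{ij})/2$. It remains to show that $\Pr[\sigma_i=\sigma_j]\le0.9t+0.15$. This is clear for $t\in\{0,1\}$. Otherwise, choose coordinates in which
$$v_i=(\sqrt t,\sqrt{1-t},0),\qquad v_j=(\sqrt t,-\sqrt{1-t},0),\qquad v_0=(x_1,x_2,x_3).$$
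The constraint $|m_i+m_j|\le1+\rho_{ij}$ says that $|x_1|\le\sqrt t$. With $\kappa=\sqrt{t/(1-t)}$ and $U=\{|\xi_2|<\kappa|\xi_1|\}$,
$$\Pr[\sigma_i=\sigma_j]=\sqrt{\pi/2}\;\mathbb E\bigl[|\xi_0|\mathbf 1_U\bigr].$$

We need a monotonicity fact. Let $Z,Z'$ be standard normal with correlation $\theta$. Let $\phi$ be even, Lipschitz and nondecreasing on $[0,\infty)$. Then, for $c\ge0$, the quantity $\mathbb E[\phi(Z)\mathbf 1_{|Z'|>c}]$ is nondecreasing in $|\theta|$. Indeed, it is even in $\theta$, and for $\theta\ge0$ Gaussian integration by parts gives its derivative as
$$2\varphi(c)\,\mathbb E[\phi'(Z)\mid Z'=c]\ge0.$$
Consequently, $\mathbb E[\phi(Z)\mathbf 1_{|Z'|<c}]$ is nonincreasing in $|\theta|$.

Fix $x_1$, condition on $\xi_1$, and write $\xi_0=x_1\xi_1+\sqrt{1-x_1^2}\,Z$. By the symmetry $(Z,\xi_2)\mapsto(-Z,-\xi_2)$, we may replace $|\xi_0|$ by $\max\{|x_1\xi_1|,\sqrt{1-x_1^2}\,|Z|\}$. The fact then shows that $\mathbb E[|\xi_0|\mathbf 1_U]$ is largest when $x_2=0$. Now take $x_2=0$ and condition on $\xi_2$. The fact, with $Z=\xi_0$ and $Z'=\xi_1$, shows that the expectation is largest when $|x_1|=\sqrt t$.

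It thus suffices to treat $\xi_0=\sqrt t\,\xi_1+\sqrt{1-t}\,\xi_3$. Let $H(s)=\Pr[|\xi_1|<s]$, and set
$$I_0=\int_0^\infty\varphi(x)\varphi(\kappa x)H(\kappa x)\,dx=\sqrt{\frac{1-t}{2\pi}}\cdot\frac{\arctan\sqrt t}\pi.$$
The integral is evaluated by substituting $x=\sqrt{1-t}\,s$. Replace $|\xi_0|$ by $\max\{\sqrt t\,|\xi_1|,\sqrt{1-t}\,|\xi_3|\}$ and split according to which term is larger. Integrating the first part by parts gives
$$\mathbb E\bigl[|\xi_0|\mathbf 1_U\bigr]=\sqrt t\;\mathbb E\bigl[|\xi_1|H(\kappa|\xi_1|)^2\bigr]+\sqrt{1-t}\;\mathbb E\bigl[2\varphi(\kappa\xi_1)H(\kappa|\xi_1|)\bigr]=\bigl(8\kappa\sqrt t+4\sqrt{1-t}\bigr)I_0.$$
Therefore
$$\Pr[\sigma_i=\sigma_j]\le\frac2\pi(1+t)\arctan\sqrt t.$$

Put $\sqrt t=\tan(\vartheta/2)$. The required bound becomes $\vartheta/\pi+0.375\cos\vartheta\le0.525$ on $[0,\pi/2]$. The left side is concave. At $\vartheta=1$, its value is below $0.521$ and its derivative lies in $(0,0.003)$. The tangent line at that point proves the bound. ∎

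*Proof of Lemma 2.6.* Assume $r>0$, and put $u=r^2$. We have
$$\psi(\alpha r)\le\tfrac{\alpha^3}3r^3+\bigl(\psi(\alpha)-\tfrac{\alpha^3}3\bigr)r^4\le0.0572\,r^3+0.044\,r^4,$$
$$-\tfrac29\log(1-u)\ge\tfrac29u+\tfrac19u^2+\tfrac2{27}u^3+\tfrac1{18}u^4.$$
Subtract the left side of the lemma from $-\frac29\log(1-u)$ and divide by $u$. The result is at least
$$0.0524-0.0572\,r-0.0718\,u+0.074\,u^2+0.0555\,u^3.$$
Tangent lines at $u=0.49$ give
$$r\le0.35+\tfrac57u,\qquad u^2\ge0.98u-0.2401,\qquad u^3\ge0.7203u-0.2353.$$
Substituting these yields the lower bound $0.0015-0.0002\,u>10^{-3}$. ∎
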